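# Partial order production within O(n) comparisons of the information-theoretic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In partial order production we must arrange $n$ keys according to a given poset $P$, using few comparisons. At least $\log_2(n!/e(P))$ comparisons are needed, where $e(P)$ is the number of linear extensions of $P$. We give a deterministic polynomial-time algorithm that exceeds this bound by only $O(n)$ in the worst case. This answers a question of Cardinal, Fiorini, Joret, Jungers and Munro. As a special case, it removes the $o(B)$ term from the deterministic multiple selection bound of Kaligosi, Mehlhorn, Munro and Sanders.

## 1. Introduction

Let $P$ be a known partial order on a set $V$ of $n$ *labels*. We are given $n$ distinct *keys*, accessible only through comparisons. To *produce* $P$ is to find a bijection $\pi$ from labels to keys such that $v<_P v'$ implies $\pi(v)<\pi(v')$. Sorting, selection, multiple selection and heap construction are special cases.

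All logarithms are binary. Every algorithm needs at least
$$L(P)=\log\frac{n!}{e(P)}$$
comparisons, both in the worst case and on average [1, 14, 15].

### Previous results

Schönhage [14] posed the problem in 1976. Yao [15] proved Saks's conjecture that $O(L(P)+n)$ comparisons suffice. The best known deterministic bound is
$$L(P)+o(L(P))+O(n),$$
due to Cardinal, Fiorini, Joret, Jungers and Munro [3]. They extend $P$ to a weak (layered) order and then run multiple selection. With randomized multiple selection, their reduction gives $L(P)+2n\log(1+L(P)/n)+O(n)$ expected comparisons.

In [3, Section 4] they ask whether $L(P)+O(n)$ is achievable. They also prove that every algorithm that first extends $P$ to a weak order needs $L(P)+\Omega(n\log\log n)$ comparisons for some $P$, even on average.

In *multiple selection* we must find the keys of ranks $r_1<\dots<r_q$ and partition the other keys into the gaps between them. If the gaps have sizes $g_0,\dots,g_q$, the lower bound is $B=\log(n!/\prod_i g_i!)$. Dobkin and Munro [5] achieved $3B+O(n)$. Kaligosi, Mehlhorn, Munro and Sanders [11] achieved $B+O(n)$ in expectation with randomization, and $B+o(B)+O(n)$ deterministically. Barbay et al. [2] matched these bounds online.

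### New results

**Theorem 1.** There is a deterministic polynomial-time algorithm that produces any given $n$-element poset $P$ with at most $L(P)+O(n)$ comparisons in the worst case. The implied constant is absolute.

**Theorem 2.** Multiple selection can be solved deterministically with $B+O(n)$ comparisons in $O(B+n)$ time.

To my knowledge, the bound of Theorem 1 was not known even for randomized algorithms. It implies that, for every poset, the worst-case, average-case and zero-error randomized comparison complexities agree up to $O(n)$.

A linear term is unavoidable: finding the minimum has $L(P)=\log n$ but needs $n-1$ comparisons. Our constant in Theorem 1 is large, and we do not optimize it.

### The idea

We start from the analysis of galloping merge sorts by Ghasemi, Jugé, Khalighinejad and Yazdanyar [9]. They charge the cost of a merge tree to classes of consecutive values. In a balanced tree, a class of $k$ keys pays about one comparison per key on each of the lowest $\log(n/k)$ levels. All higher levels together cost it only $O(k)$, because the number of nodes decreases geometrically.

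Their classes are already monotone in the input, which is what galloping exploits. Ours are in arbitrary order, but need not be sorted. We therefore evaluate the merge tree lazily and replace galloping by heap selection [8, 12]. The same level count then extracts the $k$ smallest keys for $k\log(n/k)+O(k)$ amortized comparisons. This already gives Theorem 2. Sandlund and Zhang [13] earlier used heap selection to extract $k$ keys in $O(k\log(n/k))$ time, without control of the leading constant.

To pass the weak-order barrier, we draw some batches from a small subtree instead of the whole tree. This is cheaper, but the keys may turn out to be too large for their labels. When many such attempts fail at once, the small keys must lie in a small part of the tree. The level count then yields a saving that pays for a fresh start.

Two further ideas are borrowed. Representing a waiting batch by a single upper bound resembles the car-pooling of soft heaps [4]. Filling a hole with one comparison per level is standard in variants of heapsort, such as [6].

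### Results used

**Fact A** ([8]; [12, Section 3]). In a heap-ordered tree of bounded degree, the set of the $k$ smallest keys can be found deterministically with $O(k)$ comparisons and time. The tree is not modified.

**Fact B** ([7]). A binary heap on $m$ keys can be built with $O(m)$ comparisons.

An *interval system* assigns a nonempty open interval $I_v\subseteq(0,1)$ to each label $v$. Write $v\prec v'$ if $\sup I_v\le\inf I_{v'}$. The *weight* of the system is
$$E=\sum_v\log(1/|I_v|).$$

**Fact C** (Kahn and Kim [10]; in this form [3, Lemmas 1 and 2]). Every poset $P$ has an interval system of weight at most $L(P)+2n$ in which $v<_Pv'$ implies $v\prec v'$.

Most of the paper proves the following statement.

**Theorem 3.** There is an absolute constant $c$ such that the order $\prec$ of any rational interval system with $n$ labels and weight $E$ can be produced deterministically, in polynomial time, with at most $E+cn$ comparisons.

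## 2. A lazy merge tree

Let $h=\lceil\log n\rceil$ and $M=2^h<2n$. The *main tree* is a complete binary tree with $M$ leaves, all at depth $h$. We will temporarily cut out subtrees, called *blocks*. The nodes of a block keep their original depths. In this section, a *tree* is the main tree or a block, and "below $z$" includes $z$.

Each key in a tree has its own *home* leaf. It is stored at some node on the path from its home to the root of that tree. Each node stores a sorted list, possibly empty. The *load* of a node $z$ is the number of keys whose home is below $z$ and which are stored at $z$ or at an ancestor of $z$.

Between operations we maintain three invariants.

- **(T1)** A key stored at a node is smaller than all keys stored at its proper descendants.
- **(T2)** All descendants of an empty node are empty.
- **(T3)** A node of depth $d$ has load at most $d+1$. In particular, it stores at most $d+1$ keys.

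View each list as a path. Then (T1) and (T2) make the keys of a tree a heap-ordered tree with at most two children per node, so Fact A applies.

**Potential.** For a key $y$ stored at depth $d$, let $\delta(y)=d$ if $y$ is last in its list, and $\delta(y)=2d$ otherwise. Let
$$\Phi=\sum_y (h-\delta(y)),$$
summed over the keys in all trees. The *amortized cost* of an operation is its number of comparisons minus the increase in $\Phi$.

Initially every key is stored at its home, so $\Phi=0$. Our algorithms eventually delete every key, so $\Phi=0$ at the end too. Hence the total number of comparisons equals the total amortized cost.

### Refilling

The procedure Pull$(z)$ applies to an empty node $z$ whose children's subtrees satisfy (T2). If $z$ has no nonempty child, it does nothing. Otherwise it moves to $z$ the smallest of its children's first keys, using at most one comparison. If this empties a child, it calls Pull on that child.

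To *refill* a tree, process its nodes bottom-up and call Pull on each empty one. We initialize the main tree by refilling it.

**Lemma 4.** Refilling establishes (T2) and preserves (T1) and (T3). Each move increases $\Phi$ by at least 1, so the amortized cost of refilling is at most 0.

*Proof.* Pull$(z)$ moves the minimum of the subtree of $z$ to $z$, which preserves (T1). By induction it establishes (T2) in that subtree.

A move to a node $z$ of depth $d$ changes only the load of $z$. Just before the move, $z$ is empty. So its load is 0 if it is a root, and otherwise at most the load of its parent, which is at most $d$. Thus (T3) is preserved.

The value of $\delta$ for the moved key falls from at least $d+1$ to $d$. No other value of $\delta$ changes. ∎

### Deleting a batch

Suppose the set of the $k$ smallest keys of a tree is known. To *delete* it, remove these keys and refill. The next lemma is our version of the level count of [9].

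**Lemma 5.** Suppose all keys of a tree have their homes below a node $z$ of depth $j$. Then deleting its $k\ge1$ smallest keys has amortized cost at most
$$k(h-j-\log k+4)+2j^2 .$$

*Proof.* The removed keys form prefixes of lists, so the other keys keep their values of $\delta$. By Lemma 4, it suffices to bound the sum of $h-\delta(y)$ over the removed keys.

At most $j$ keys are stored at proper ancestors of $z$, by (T3) for the parent of $z$. Give these keys distinct values $\delta'(y)\in\{j+1,\dots,2j\}$. Put $\delta'(y)=\delta(y)$ for all other keys. Then $\delta'\ge j$ for every key.

For an integer $t\ge j$, the keys with $\delta'\le t$ are of three kinds.

- At most $t-j\le 2^{t-j}$ are stored at proper ancestors of $z$.
- At most $\sum_{d=j}^t2^{d-j}\le 2\cdot2^{t-j}$ are stored below $z$ and are last in their lists.
- At most $\sum_{j\le d\le t/2}d\,2^{d-j}\le 2^{-j-1}\sum_{0\le d\le t/2}4^d\le 2^{t-j}$ are stored below $z$ and are not last. Here we used (T3) and $d\le2^{d-1}$.

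So at most $2^{t-j+2}$ keys have $\delta'\le t$. Hence the $i$-th smallest value of $\delta'$ is at least $j-2+\log i$. Over any $k$ keys,
$$\sum\delta\ \ge\ \sum\delta'-2j^2\ \ge\ k(j-2)+\log k!-2j^2\ \ge\ k(j+\log k-4)-2j^2 .$$
The lemma follows. ∎

**Proof of Theorem 2.** Let $k_1,\dots,k_m$ be the sizes of the requested singletons and the nonempty gaps, in order of rank. For $i=1,\dots,m$, find the $k_i$ smallest keys of the main tree by Fact A, output them, and delete them. By Lemma 5 with $j=0$, the number of comparisons is at most
$$\sum_i k_i\log(n/k_i)+O(n)\le B+O(n),$$
since $\log n!\ge n\log n-2n$ and $\log k_i!\le k_i\log k_i$.

For the time bound, a deletion only needs to call Pull on the emptied nodes, in postorder. By Lemma 4, the total number of moves is at most the total decrease of $\Phi$ caused by removals. The proof of Lemma 5 bounds this by $B+O(n)$. ∎

### Detaching and attaching blocks

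A block whose root has depth $j$ has *share* $2^{-j}$. Let $f$ be 1 minus the total share of the existing blocks. We maintain one more invariant.

- **(T4)** We have $f\ge0$, and all keys of the main tree have their homes among its leftmost $fM$ leaves.

Both operations below start with a *flush to depth $j$*. This moves every key of the main tree stored at depth less than $j$ to the depth-$j$ ancestor of its home. The keys arriving at a node come from one path, so their order is known by (T1). They are prepended to the node's list, with no comparisons.

**Detach$(j)$** requires $0\le j\le h$ and $2^{-j}\le f$. Flush to depth $j$. Cut out the leftmost depth-$j$ subtree as a new block. Shift the other depth-$j$ subtrees one place left, put an empty subtree in the last place, and refill.

**Attach$(Q)$** takes a block $Q$ of share $2^{-j}$. Flush to depth $j$. Since $f\le1-2^{-j}$, the last depth-$j$ subtree is empty by (T4). Discard it, shift the others one place right, put $Q$ in the first place, and refill.

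Leaves, and therefore homes, move with their subtrees.

**Lemma 6.** Both operations preserve (T1)–(T4) and have amortized cost at most $2j^2\,2^j$.

*Proof.* After the flush, all nodes of depth less than $j$ are empty and have load 0. Each depth-$j$ subtree satisfies (T1) and (T2), and its loads are unchanged. So rearranging these subtrees preserves (T1) and (T3), and refilling restores (T2). The shift by $2^{-j}M$ leaves preserves (T4).

The flush moves at most $\sum_{d<j}(d+1)2^d\le j2^j$ keys. It raises $\delta$ by at most $2j$ for each of them and changes no other value. Now apply Lemma 4. ∎

## 3. The schedule

Fix an interval system with $n$ labels and weight $E$. We place its labels at the nodes of a second complete binary tree with $M$ leaves, the *schedule*. This step uses no key comparisons.

For a schedule node $u$, let $d(u)$ be its depth and $W(u)=M/2^{d(u)}$ the number of leaves in its subtree. For a label $v$, let $d(v)$ be the depth of the node where it is placed.

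**Lemma 7.** The labels can be placed, in polynomial time, so that:

1. if $v\prec v'$, the subtree at the node of $v$ lies entirely to the left of the subtree at the node of $v'$;
2. the subtree of any node $u$ holds at most $W(u)$ labels;
3. $\sum_v d(v)\le E+8M$.

*Proof.* Number the labels $1,\dots,n$ so that the midpoints of their intervals satisfy $m_1\le\dots\le m_n$. Put $m_i=m_n$ for $n<i\le M$, and associate $m_i$ with leaf $i$. Place label $i$ at the highest ancestor of leaf $i$, possibly the leaf itself, all of whose leaves have their points in $I_i$. Properties 1 and 2 are immediate.

For property 3 we use the argument of the dyadic maximal inequality. The *span* of a node with leaves $p,\dots,q$ is $m_q-m_p$. Put $\lambda_i=|I_i|\,2^{d(i)}$.

Suppose $\lambda_i>t\ge1$. Then label $i$ is not at the root, so its node has a parent $w$. Some leaf of $w$ has its point outside $I_i$. Therefore
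$$\operatorname{span}(w)\ge \frac{|I_i|}{2}>\frac{t\,W(w)}{4M}.$$
The maximal nodes $w$ with $\operatorname{span}(w)>tW(w)/(4M)$ have disjoint subtrees, so their spans sum to at most 1. They therefore have at most $4M/t$ leaves in total. Thus at most $4M/t$ labels have $\lambda_i>t$, and
$$\sum_i d(i)-E=\sum_i\log\lambda_i\le\sum_{s\ge0}\#\{i:\lambda_i>2^s\}\le8M.$$
This proves property 3. ∎

## 4. The algorithm

One *round* builds the schedule and the main tree, and then traverses the schedule from left to right. Each label is either *served*, meaning that it receives its final key, or *deferred* to a subinstance. The subinstances are then solved recursively, each with its own schedule and main tree.

Here is the motivation. Suppose $a$ labels wait at a schedule node of depth $d$ with $W$ leaves. We can afford about $d$ comparisons for each. Taking the $a$ smallest keys of the whole main tree costs about $d+\log(W/a)$ each, which may be too much. Taking them from a block of share about $a/W$ costs about $d$ each.

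### Reservations

A *reservation* consists of a nonempty set $A$ of labels and a block $Q$. Its *pool* is the set of the $|A|$ smallest keys of $Q$, or all keys of $Q$ if there are fewer. Its *threshold* is the smallest key of $Q$ outside the pool, if there is one.

A reservation is *pending* until it is *fulfilled* or *cancelled*. Its block is not modified in the meantime.

A key is *free* if it has not been deleted and is not in the pool of a pending reservation. We also maintain a *clock* $\tau$, initially $-\infty$.

**Take$(k)$**, for $k\ge1$:

1. Find the set $X$ of the $k$ smallest free keys. Set $\tau=\max X$.
2. *Fulfil* each pending reservation whose threshold is in $X$: delete its pool from its block, assign these keys to its labels, and attach the block.
3. Delete $X$ from the main tree and return it.

In step 2 the pool has exactly one key per label, because a threshold exists. If $X$ meets a block, it contains that block's threshold. So at step 3, $X$ is indeed the set of the $k$ smallest keys of the main tree.

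### The traversal

The round calls Visit$(\text{root},\emptyset)$.

**Visit$(u,A_0)$.** Let $A$ consist of $A_0$ and the labels placed at $u$. Let $V_u$ be the set of labels placed at proper descendants of $u$. Put
$$a=|A|,\qquad W=W(u),\qquad N=a+|V_u|.$$
We call $A\cup V_u$ the *labels of the call*. If $a>0$, also put $j=\lfloor\log(W/a)\rfloor$ and $x=2^{-j}$, so that
$$a/W\le x<2a/W. \tag{1}$$

**Case 1: $a\le\sqrt W$.** If $a>0$, assign the keys returned by Take$(a)$ to $A$. If $u$ is not a leaf, call Visit$(\mathrm{left}(u),\emptyset)$ and then Visit$(\mathrm{right}(u),\emptyset)$.

**Case 2: $a>\sqrt W$ and $x\le f$.**

- (a) Let $Q$ be the block returned by Detach$(j)$. Create the reservation $(A,Q)$.
- (b) Call Visit$(\mathrm{left}(u),\emptyset)$.
- (c) If the reservation has been fulfilled, put $A'=\emptyset$. Otherwise *cancel* it as follows. Compare each pool key with $\tau$. Delete from $Q$ those smaller than $\tau$, and assign them to distinct labels of $A$. Let $A'$ be the remaining labels of $A$. Attach $Q$.
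- (d) Call Visit$(\mathrm{right}(u),A')$. We say that the labels of $A'$ are *postponed*.

**Case 3: $a>\sqrt W$ and $x>f$.** Call Take$(N)$ and assign any $a$ of the returned keys to $A$. Defer the labels of $V_u$, with the remaining keys, to a subinstance.

To define this subinstance, identify the leaves of $u$ with $W$ consecutive equal parts of $(0,1)$. Give each $v\in V_u$ the open interval spanned by the leaves of its node. The subinstance has weight
$$E_u=\sum_{v\in V_u}\bigl(d(v)-d(u)\bigr). \tag{2}$$

### Correctness

**Lemma 8.** The algorithm is well defined, terminates, and produces $\prec$.

*Proof.* In Case 2 we have $x\le1$, so $\sqrt W<a\le W$. Thus $u$ is not a leaf, and
$$1\le2^j\le W/a<\sqrt W. \tag{3}$$
So the call to Detach is legal.

The undeleted keys are as numerous as the labels not yet served or deferred. Each pool has at most as many keys as its reservation has labels. When a call runs Take$(k)$, it does so for $k$ labels outside all pending reservations. Hence at least $k$ free keys exist.

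Every label of a call is served or deferred before the call returns. In particular, the round deletes every key. Each subinstance has fewer than $n$ labels, because $a\ge1$ in Case 3. So the recursion terminates.

Outside executions of Take, *every free key is larger than $\tau$*. Take preserves this because it removes the smallest free keys and frees no others. A cancellation preserves it because it frees only keys larger than $\tau$. It follows that the clock never decreases.

For a visited node $u$, let $\tau_u^-$ and $\tau_u^+$ be the clock values at the start and end of its visit. We claim that every key given to a label of this call, directly or through a subinstance, lies in $(\tau_u^-,\tau_u^+]$. This is clear for keys returned by Take. Any other such key comes from the pool of a reservation created during the visit. It was free just before that creation, so it exceeds $\tau_u^-$. It is assigned only when it is smaller than the clock. This proves the claim.

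Now let $v\prec v'$. If both labels are deferred to the same subinstance, Lemma 7(1) shows that their intervals there are in the same order, and we use induction.

Otherwise, associate with each label its own node if that node is visited, and the node at which it is deferred if not. No proper descendant of a Case 3 node is visited. Together with Lemma 7(1), this shows that the associated nodes $u$ and $u'$ have disjoint subtrees, with $u$ on the left. Hence
$$\pi(v)\le\tau_u^+\le\tau_{u'}^-<\pi(v'),$$
as required. ∎

### Finding the smallest free keys

**Lemma 9.** Step 1 of Take$(k)$ can be done with $O(k)$ comparisons, provided that each Case 2 node spends $O(a+\log W)$ comparisons on preparation. This preparation includes finding the pool and the threshold.

*Proof.* When a reservation is created, find its pool by Fact A. The other keys of the block form at most $a+1$ heap-ordered binary trees. Link their roots into a binary heap by Fact B, using auxiliary pointers. The free keys of the block now form one heap-ordered tree, rooted at the threshold, with at most four children per node. This costs $O(a)$ comparisons.

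We give each call with $N$ labels a sorted list of the $N$ smallest thresholds of the reservations pending at its start. Throughout this proof, "the $k$ smallest thresholds" means all of them if there are fewer than $k$. The root call gets the empty list.

Consider a moment when a call is about to run Take$(k)$, or to start a subcall with $k$ labels. Let $t$ be the number of keys returned by Take since the call began. Each went to a different label of the call, directly or through a subinstance, so $t+k\le N$.

Reservations older than the call cannot be cancelled during it. Their thresholds disappear only by being returned by Take, so at most $t$ of them have disappeared. The surviving entries of the list therefore include, in sorted order, the $k$ smallest thresholds of the older reservations that are still pending.

The only other reservation that can be pending at this moment is the call's own, in step (b) of Case 2. There $k\le W/2$ by Lemma 7(2). We insert its threshold, if it has one, among the first $k$ surviving entries by binary search, using at most $\log W$ comparisons. Thus every subcall gets its list, and every Take$(k)$ knows the $k$ smallest thresholds in sorted order.

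In Take$(k)$, only the main tree and the blocks of these thresholds can contain any of the $k$ smallest free keys. Link these thresholds into an increasing path. Put this path and the heap of the main tree under a dummy root $-\infty$. The result is a heap-ordered tree with at most five children per node. Fact A finds $X$ with $O(k)$ comparisons, and $k-1$ more find its maximum. ∎

## 5. Counting comparisons

Consider one round. Let $S$ and $D$ be the numbers of served and deferred labels, so that $S+D=n$.

For a visited node $u$, let $n_u$ be the number of labels it disposes of. This is $a$ in Case 1, $a-|A'|$ in Case 2, and $N$ in Case 3. Thus $\sum_un_u=n$. Let $p_u=|A'|$ in Case 2, and $p_u=0$ otherwise. We write $a_u,x_u,N_u$ for the values of $a,x,N$ at $u$.

### Postponements are few

**Lemma 10.** $\sum_up_u\le2M$.

*Proof.* Let $U$ be the set of nodes whose reservations are cancelled. The reservation of a node $u\in U$ is pending throughout the visit of $\mathrm{left}(u)$.

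Fix a schedule leaf. The nodes $u\in U$ that have this leaf in their left subtree lie on one path. Just after the deepest of them creates its reservation, all their reservations are pending. Since $f\ge0$, their shares $x_u$ sum to at most 1.

Summing over the $M$ leaves gives $\sum_{u\in U}x_uW(u)/2\le M$. By (1), $p_u\le a_u\le x_uW(u)$ for $u\in U$. For all other nodes, $p_u=0$. ∎

Each postponement moves a label down one level. Together with (2) and Lemmas 7 and 10, this gives
$$\sum_un_ud(u)+\sum_{\text{Case 3}}E_u=\sum_vd(v)+\sum_up_u\le E+10M. \tag{4}$$

### Restarts are paid for

Fix a positive integer $\kappa$, used only in the analysis. For a Case 3 node $u$, let $f_u$ be the value of $f$ at step 3 of its Take. Call $u$ *cheap* if $f_u\le2^{-\kappa}$, and *expensive* otherwise.

**Lemma 11.** $\displaystyle\sum_{u\text{ expensive}}N_u\le3\cdot2^\kappa S$.

*Proof.* Let $u$ be a Case 3 node, and let $f$ have its value at the start of the visit. We have $N\le a+W$ by Lemma 7(2). Also $f\le1$ and $f<x<2a/W$. Hence $Nf\le3a$.

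Let $F_u$ be the set of nodes whose reservations are fulfilled by this Take. For $w\in F_u$, the visit of $u$ is part of the call Visit$(\mathrm{left}(w),\emptyset)$. That call has at most $W(w)/2$ labels. So $N_u\le W(w)/2$, and (1) gives $N_ux_w\le a_w$. Therefore
$$N_uf_u=N_u\Bigl(f+\sum_{w\in F_u}x_w\Bigr)\le3\Bigl(a_u+\sum_{w\in F_u}a_w\Bigr).$$

The last bracket counts the labels served during the visit of $u$. Visits of distinct Case 3 nodes do not overlap, so $\sum_uN_uf_u\le3S$. Finally, $f_u>2^{-\kappa}$ at expensive nodes. ∎

Every deferred label is counted in some $N_u$, so
$$\sum_{u\text{ cheap}}N_u\ge D-3\cdot2^\kappa S. \tag{5}$$

### The cost of a node

Initializing the main tree has amortized cost at most 0. We charge the remaining amortized costs to the visited nodes.

- A node in Case 1 or Case 3 pays for steps 1 and 3 of its Take.
- A node in Case 2 pays for everything concerning its reservation. This includes the preparation in Lemma 9 and the eventual fulfilment or cancellation.

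Put $g(W)=\sqrt W\,\log^2(2W)$, and recall that $h=d(u)+\log W$. The constants hidden in $O(\cdot)$ below do not depend on $\kappa$.

**Case 1.** The charge is 0 if $a=0$. Otherwise, by Lemma 9 and Lemma 5 with $j=0$, it is at most
$$a\,d(u)+a\log(W/a)+O(a)\ \le\ n_ud(u)+O(g(W)),$$
because $a\le\sqrt W$.

**Case 2.** By Lemma 6 and (3), detaching and attaching cost $O(g(W))$. The preparation and the comparisons with the clock cost $O(a+\log W)$.

There is at most one deletion from the block, of $s=n_u\le a$ keys. By (1), $h-j\le d(u)+\log(2a)$. If $s\ge1$, apply Lemma 5 at the root of the block. The deletion costs at most
$$s\,d(u)+s\log(2a/s)+4s+2j^2\ \le\ s\,d(u)+6a+2j^2 .$$
Since $a=n_u+p_u$, the whole charge is at most
$$n_ud(u)+O\bigl(n_u+p_u+g(W)\bigr).$$

**Case 3.** By Lemma 9 and Lemma 5 with $j=0$, the charge is at most
$$N\,d(u)+N\log(W/N)+O(N)\ \le\ n_ud(u)+W+O(n_u).$$

Suppose $u$ is cheap. At step 3 of its Take, the main tree is nonempty, so (T4) gives $f_uM\ge1$ and hence $\kappa\le h$. Again by (T4), all its keys have their homes below the leftmost node of depth $\kappa$. We may therefore use Lemma 5 with $j=\kappa$ instead. This adds $-\kappa N+2\kappa^2$ to the bound.

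### Proof of Theorem 3

We sum the charges. The schedule has $M/2^s$ nodes with $2^s$ leaves, so
$$\sum_ug(W(u))\le M\sum_{s\ge0}2^{-s/2}(s+1)^2=O(n).$$
The Case 3 nodes have disjoint subtrees, so their values of $W$ sum to at most $M$. There are at most $S$ of them, since each serves a label.

Let $C$ be the number of comparisons in the round. It equals the total amortized cost. By Lemma 10 and (4), there is an absolute positive integer $c_0$, independent of $\kappa$, such that
$$C+\sum_{\text{Case 3}}E_u\ \le\ E+c_0n-\kappa\sum_{u\text{ cheap}}N_u+2\kappa^2S .$$

Now choose $\kappa=c_0$, and use (5) and $n=S+D$. The terms in $D$ cancel, leaving
$$C+\sum_{\text{Case 3}}E_u\le E+cS,\qquad\text{where } c=c_0+3c_02^{c_0}+2c_0^2 .$$

By induction on the number of labels, the subinstance at $u$ takes at most $E_u+c|V_u|$ comparisons; an empty subinstance takes none. The total is therefore at most
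$$C+\sum_{\text{Case 3}}E_u+cD\ \le\ E+cS+cD\ =\ E+cn .$$

Each round runs in polynomial time. Each round on a nonempty instance serves at least one label, so there are at most $n$ such rounds in the whole recursion. ∎

## 6. Proof of Theorem 1

It remains to compute a good rational interval system for $P$. Cardinal et al. [3] formulate this as a convex program. For our accuracy, a linear program is enough.

Let $\varphi$ be the piecewise linear function on $[1/(2M),1]$ that interpolates $\log(1/t)$ at the powers of two. It is convex, has $h+1$ pieces with rational coefficients, and satisfies
$$\log(1/t)\le\varphi(t)\le\log(1/t)+1.$$
Minimize $\sum_v\varphi(\beta_v-\alpha_v)$ subject to
$$\alpha_v\ge0,\qquad\beta_v\le1,\qquad\beta_v-\alpha_v\ge\frac1{2M},\qquad\beta_v\le\alpha_{v'}\ \text{ whenever }v<_Pv'.$$
This is a linear program of polynomial size, so it can be solved in polynomial time. It involves no keys.

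To bound its optimum, take two interval systems. The first is the system of Fact C. The second assigns the intervals $((i-1)/n,i/n)$ along a linear extension of $P$. Average their endpoints. The result is feasible, and each interval is at least half as long as in the first system.

Hence an optimal solution gives intervals $I_v=(\alpha_v,\beta_v)$ of weight
$$E\le (L(P)+2n)+n+n=L(P)+4n.$$
Their order $\prec$ extends $P$. By Theorem 3, it can be produced with at most $L(P)+(c+4)n$ comparisons. ∎
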